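# Maximal symmetry rank and intermediate Ricci curvature: equivariant rigidity, a sharp threshold, and dimension four

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Riemannian manifold has $\mathrm{Ric}_k>0$ if $\sum_{j=1}^k\sec(x,y_j)>0$ for all orthonormal $x,y_1,\dots,y_k$. Torus actions in the theorems below are effective and isometric. An action is *locally standard* if each isotropy group $H$ is a torus whose slice representation is the standard one on $\mathbb C^{\dim H}$ plus a trivial one.

### Previous results

Let $M^n$ be closed and simply connected, with an action of a torus of rank $\lfloor (n+1)/2\rfloor$. If $\sec>0$, then $M$ is equivariantly diffeomorphic to $S^n$ or $\mathbb{CP}^{n/2}$, by Grove–Searle [GS] and Galaz-García [GG]. If $\mathrm{Ric}_2>0$ and $n$ is odd, Mouillé [Mo] proved that $M$ is diffeomorphic to $S^n$. If $\mathrm{Ric}_2>0$ and $n$ is even, the main theorem of Kennard and Mouillé [KM] gives three alternatives:

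* $n\ge6$, and $M$ is diffeomorphic to $S^n$ or homeomorphic to $\mathbb{CP}^{n/2}$;
* $n=6$ and $\chi(M)=0$;
* $n=4$ and $M\cong\#_b\mathbb{CP}^2$ for some $b\ge0$.

They leave open whether the first alternative holds up to equivariant diffeomorphism. In dimension four they neither exclude nor realize any $b\geq 2$. Their classification results for $k\ge3$ assume a torus of rank $\lfloor (n+k)/2\rfloor-1$ and prescribe the low-degree topology of $M$.

Later work treats smaller tori [KMN, DKK] and constructs higher-dimensional examples [DDGR]. To my knowledge, the statements above remain the best known for maximal symmetry rank.

### New results

**Theorem A.** *Let $M^n$ be closed and simply connected, with $\mathrm{Ric}_2>0$ and an action of a torus of rank $\lfloor (n+1)/2\rfloor$.*

1. *If $n\ne4,6$, or if $n=6$ and $\chi(M)\neq0$, then $M$ is equivariantly diffeomorphic to $S^n$ or $\mathbb{CP}^{n/2}$ with a linear action.*
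2. *If $n=4$, then $M\cong\#_b\mathbb{CP}^2$ with $b\le12$. The value $b=2$ occurs.*

If the torus has a fixed point, the curvature hypothesis can be weakened from $k=2$ to about half the dimension. A fixed point exists whenever $\chi(M)\ne0$. By [KM], this is automatic for $k=2$ in even dimensions at least $8$.

**Theorem B.** *Let $M^{2m}$, $m\ge4$, be closed and simply connected, with $\mathrm{Ric}_k>0$ and a $T^m$-action having a fixed point. Suppose that $k<2\lfloor m/2\rfloor$, or that the action is locally standard and $k<2\lceil m/2\rceil$. Then $M$ is diffeomorphic to $S^{2m}$ or $\mathbb{CP}^m$.*

The next theorem shows that this range of $k$ is optimal in dimensions divisible by four. For locally standard actions it is optimal for every $m\geq4$.

**Theorem C.** *For each $m\ge2$ there is a closed simply connected $M^{2m}$ with $b_2=2$, a locally standard $T^m$-action with fixed points, and an invariant metric with $\mathrm{Ric}_{2\lceil m/2\rceil}>0$. For $m=2$ it is $\mathbb{CP}^2\#\mathbb{CP}^2$.*

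The bound in dimension four needs only nonnegativity.

**Theorem D.** *A closed simply connected $4$-manifold with $\mathrm{Ric}_2\ge0$ and a $T^2$-action has $b_2\le12$.*

No such bound holds for $\mathrm{Ric}_3>0$, which is positive Ricci curvature [BM].

Two cases remain open: whether $3\le b\le12$ occurs, and the classification when $n=6$ and $\chi=0$.

## 2. Tools

**(T1) Connectedness lemma** ([Wil], [Mo]; see [KM, §2]). Let $M^n$ be closed with $\mathrm{Ric}_k>0$, and let $N$ be a codimension-two fixed component of an isometric circle action. Let $C$ be either $M$ or a closed connected totally geodesic submanifold of codimension at least two. Then $C\cap N\to C$ is $(\dim C-k-1)$-connected.

**(T2) Masuda–Panov** [MP]. Let $T^m$ act effectively on a closed orientable $M^{2m}$ with a fixed point. Then $H^{\rm odd}(M;\mathbb Z)=0$ if and only if the action is locally standard and all faces of $M/T^m$, including $M/T^m$ itself, are acyclic. If moreover all nonempty intersections of facets are connected, the ring $H^*(M;\mathbb Z)$ is generated by the duals of the preimages of the facets.

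**(T3) Montgomery–Yang** [MY]. A homotopy sphere of dimension at least $8$ is diffeomorphic to the standard sphere if it has a smooth circle action whose fixed set is simply connected and of codimension two.

**(T4) Wu's smoothing theorem** [Wu]. Call a smooth function *strictly $2$-convex* if its Hessian has positive trace on every $2$-plane. Suppose a locally Lipschitz function has a smooth lower support function at each point. Suppose the Hessians of these support functions are locally uniformly bounded and have locally uniformly positive traces on $2$-planes. Then the function can be uniformly approximated by smooth strictly $2$-convex functions.

**The quotient metric.** Near an orbit, a locally standard $T^r$-manifold $M$ has the form $\mathbb C^j\times\mathbb R^l\times T^{r-j}$. Let $X_1,\dots,X_j$ be the rotation fields, and let $x_1,\dots,x_j$ be the first coordinates on the real slice $\mathbb R^j\times\mathbb R^l\times\{1\}$. Along this slice, the fields $X_i/x_i$ and the generators of $T^{r-j}$ span a smooth transverse bundle $\mathcal V$.

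Identifying the tangent bundle of the slice with $TM/\mathcal V$ gives a smooth metric, invariant under each reflection $x_i\mapsto-x_i$. The orbit space $Q$ is locally isometric to the part where all $x_i\ge0$. Thus its facets are totally geodesic and meet orthogonally, and its double along a facet has a smooth metric.

## 3. Proof of Theorem C

We use Totaro's description of $\mathbb{CP}^2\#\mathbb{CP}^2$ as a torus quotient [To], and a first-order conformal deformation like Bettiol's [Be].

Put $a=\lceil m/2\rceil$, $b=\lfloor m/2\rfloor$ and $k=2a$. Let $g$ be the product of the unit round metrics on
$$Z=S^{2a+1}\times S^{2b+1}\subset(\mathbb C^a\oplus\mathbb C)\times(\mathbb C^b\oplus\mathbb C).$$
The torus $G=T^2$ acts freely by
$$(s,t)\cdot(z_1,z_2;w_1,w_2)=(sz_1,\,tz_2;\,stw_1,\,s\bar t w_2).$$
Hence $M=Z/G$ is simply connected, of dimension $2m$, with $b_2=2$. The coordinate torus of $Z$ induces a locally standard action of $T^{m+2}/G\cong T^m$ with fixed points.

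For $m=2$, the cohomology ring is $\mathbb Z[\sigma,\tau]/(\sigma\tau,\sigma^2-\tau^2)$. The intersection form is therefore definite, and $M\cong\mathbb{CP}^2\#\mathbb{CP}^2$ by Orlik–Raymond [OR].

Define $T^{m+2}$-invariant functions
$$\varphi=|z_1|^2|z_2|^2,\qquad \psi=|w_1|^2|w_2|^2,\qquad u=\varphi+\psi+\Lambda\varphi\psi,$$
and set $g_\epsilon=e^{-2\epsilon u}g$. All these metrics have the same $G$-horizontal spaces. On the compact space of $g$-orthonormal horizontal frames $(x,y_1,\dots,y_k)$, the conformal change formula gives
$$e^{-2\epsilon u}\sum_j\sec_{g_\epsilon}(x,y_j)=\Phi_0+\epsilon\Phi_1+O(\epsilon^2),$$
where
$$\Phi_0=\sum_j\sec_g(x,y_j)\ge0,\qquad \Phi_1=k\operatorname{Hess}u(x,x)+\sum_j\operatorname{Hess}u(y_j,y_j).$$
It suffices to choose $\Lambda$ so that $\Phi_1>0$ wherever $\Phi_0=0$. By compactness the sum is then positive for small $\epsilon>0$, and O'Neill's formula gives $\mathrm{Ric}_k>0$ on $M$.

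Write vectors as $x=(x',x'')$. Then $\sec_g(x,y)=|x'\wedge y'|^2+|x''\wedge y''|^2$. If $x'$ and $x''$ are both nonzero, the vectors $y\perp x$ for which this vanishes form a line. Since $k\ge2$, the equation $\Phi_0=0$ forces $x'=0$ or $x''=0$.

Suppose $\Phi_0=0$ and $x''=0$. Then $y_j=(0,y_j'')$, with $y''_j$ orthogonal to the orbit $G\cdot w\subset S^{2b+1}$. This orbit has dimension two if $\psi(w)\ne0$, and dimension one otherwise. Since $k\ge2b$, we must have $\psi(w)=0$, and the $y_j''$ span the whole normal space of the orbit.

The zero set of $\psi$ consists of two disjoint $G$-invariant subspheres, each of codimension at least two. Along them $d\psi=0$, and $\operatorname{Hess}\psi$ is twice the normal projection. Therefore
$$\Phi_1\ \ge\ k\operatorname{Hess}\varphi(x',x')+4(1+\Lambda\varphi).$$
On $\{\varphi=0\}$ we have $\operatorname{Hess}\varphi\ge0$. So the right side is positive on a fixed neighbourhood of that set for every $\Lambda\ge0$. Outside that neighbourhood it is positive once $\Lambda$ is large.

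The case $x'=0$ is identical, using $k\ge2a$. ∎

## 4. Proof of Theorem D

We first prove a doubling inequality for Jacobi fields. The constant does not depend on any bound for $K$.

**Lemma 4.1.** *Let $J,h$ be positive $C^2$ functions on $(0,\ell)$, with $J$ bounded. Suppose $J''=-KJ$ and $h''\le Kh$ for some function $K$. Then*
$$\int_{\ell/2}^{\ell}J\ \le\ 7.47\int_0^{\ell/2}J .$$

*Proof.* Put $\sigma=\frac12(J'/J+h'/h)$ and $\delta=\frac12(J'/J-h'/h)$. The hypotheses give
$$\sigma'\le-\sigma^2-\delta^2 .$$
In particular $\sqrt{Jh}$ is positive and concave, so $-1/(\ell-s)\le\sigma(s)\le1/s$.

Let $\rho(s)=\min(s,\ell-s)$, $w=\rho\sigma$ and $z=\rho\delta$. Then $|w|\le1$. The function
$$\Psi=\rho Je^{2w/3}$$
is continuous and tends to $0$ at both ends. For $s\ne\ell/2$, write $\varepsilon=\rho'=\pm1$. Since $\rho w'\le\varepsilon w-w^2-z^2$ and $z-\frac23z^2\le\frac38$,
$$\frac{\Psi'}{J}= e^{2w/3}\Big(\varepsilon+w+z+\tfrac23\rho w'\Big)\le e^{2w/3}\Big(\varepsilon+\tfrac38+\big(1+\tfrac23\varepsilon\big)w-\tfrac23w^2\Big).$$

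For $\varepsilon=1$, the last bracket is increasing on $[-1,1]$. Hence $\Psi'/J\le\frac{19}{8}e^{2/3}<4.63$.

For $\varepsilon=-1$, the right side is $-\phi(w)$, where
$$\phi(w)=e^{2w/3}\big(\tfrac58-\tfrac13w+\tfrac23w^2\big),\qquad \phi'(w)=\tfrac1{36}e^{2w/3}(16w^2+40w+3).$$
The minimum of $\phi$ on $[-1,1]$ is attained in $(-\frac1{10},0)$. There, using $e^{2w/3}\ge1+\frac23w$,
$$\phi(w)\ge\tfrac58+\tfrac1{12}w+\tfrac49w^2(1+w)\ge\tfrac58+\tfrac1{12}w+\tfrac25w^2\ge\tfrac58-\tfrac5{1152}>0.62 .$$
Integrating over the two halves gives
$$0.62\int_{\ell/2}^\ell J\le\Psi(\ell/2)\le4.63\int_0^{\ell/2}J,$$
and $4.63/0.62<7.47$. ∎

Let $M$ be as in Theorem D. By [OR], the action is locally standard, and $Q=M/T^2$ is a disc with $t=b_2(M)+2$ edges $E_1,\dots,E_t$. Let $Q^\circ$ be its interior, $K$ its Gauss curvature, and $A$ its area. Let $D_i$ be the double of $Q$ along $E_i$, with reflection $y\mapsto\bar y$.

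**Lemma 4.2.** *The interior of $D_i$ carries a smooth function $h>0$ with $\operatorname{Hess}h(e,e)\le Kh$ for all unit vectors $e$.*

*Proof.* Let $X$ generate the isotropy circle $S_i$ of $E_i$, and let $Y$ generate a complementary circle. Let $h$ be the length of the component of $Y$ orthogonal to $X$. On the real slice of §2 we may replace $X$ by $X/x_1$. So $h$ extends smoothly, positively and evenly across the interior of $E_i$.

Over $Q^\circ$, the $3$-manifold $M/S_i$ has nonnegative Ricci curvature by O'Neill's formula. It is a circle bundle over $Q^\circ$ whose Killing field has length $h$. Let $e,e'$ be orthonormal and horizontal, let $v$ be unit vertical, and let $\alpha$ be the length of O'Neill's integrability tensor evaluated on $(e,e')$. Then
$$\sec(e,e')=K-3\alpha^2,\qquad \sec(e,v)=-\frac{\operatorname{Hess}h(e,e)}h+\alpha^2 .$$
Their sum is nonnegative. This proves the inequality off $E_i$, and continuity gives it on $E_i$. ∎

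*Proof of Theorem D.* The surfaces $Q$ and $D_i$ have geodesic sides and right-angled corners, so shortest paths between interior points stay in the interior. For $x,y\in Q^\circ$, a shortest geodesic from $x$ to $\bar y$ in $D_i$ meets $E_i$ transversally. It does so exactly once, since otherwise reflecting a subarc would produce a broken shortest path.

Call such a geodesic *late* if it crosses $E_i$ at or after its midpoint. Let $B_i(x)$ be the set of $y\in Q^\circ$ for which a late geodesic from $x$ to $\bar y$ exists. This is a closed condition on $(x,y)$. Reflecting and reversing geodesics shows that, for every pair, $y\in B_i(x)$ or $x\in B_i(y)$. Hence
$$\int_Q\operatorname{area}B_i(x)\,dx\ \ge\ \tfrac12A^2. \tag{4.1}$$

Fix $x$, and let $J_\theta(s)\,ds\,d\theta$ be the area element in geodesic polar coordinates at $x$. Let $a(\theta)$ be the supremum of the times for which the geodesic in direction $\theta$ minimizes and stays in $Q^\circ$. Then
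$$A=\int_{S^1}\int_0^{a(\theta)}J_\theta(s)\,ds\,d\theta .$$

Let $\Theta_i$ be the set of initial directions of late geodesics from $x$ in $D_i$. For $\theta\in\Theta_i$, the geodesic first reaches $\partial Q$ at time $a(\theta)$, at an interior point of $E_i$. The sets $\Theta_i$ are therefore pairwise disjoint.

For $\theta\in\Theta_i$, let $\ell(\theta)$ be the supremum of the lengths of late geodesics in that direction. Then $\ell(\theta)/2\le a(\theta)$. Along the geodesic in $D_i$ we have $J_\theta''=-KJ_\theta$ and $J_\theta>0$ on $(0,\ell(\theta))$. Lemmas 4.1 and 4.2 give
$$\operatorname{area}B_i(x)\le\int_{\Theta_i}\int_{a(\theta)}^{\ell(\theta)}J_\theta\,ds\,d\theta\le7.47\int_{\Theta_i}\int_0^{a(\theta)}J_\theta\,ds\,d\theta .$$
Summing over $i$ yields $\sum_i\operatorname{area}B_i(x)\le7.47A$.

Integrating over $x$ and using (4.1), we obtain $t\le14.94$. Thus $b_2(M)=t-2\le12$. ∎

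Theorem A(2) follows from [KM] and Theorems C and D.

## 5. The orbit space, and the proof of Theorem B

In this section $M^n$ is closed and simply connected, with $\mathrm{Ric}_k>0$ and an effective isometric action of a torus $T$. Cohomology has field coefficients unless stated otherwise.

Let $N_1,\dots,N_f$ be all the codimension-two components of fixed sets of circles in $T$, and let $S_i$ be the circle fixing $N_i$. By effectiveness, $S_i$ acts on the normal bundle $\nu N_i$ with weight one. At a point of $N_i$, an $S_i$-invariant subspace either contains the normal plane or is tangent to $N_i$. It follows that the $N_i$ meet with mutually orthogonal normal planes.

Let $H\subset T$ be a closed subgroup. Let $F$ be a component of $M^H$, of dimension $d$, that lies in no $N_i$. We allow $H=1$ and $F=M$. By the same observation, $TF$ contains $\nu N_i$ along $F\cap N_i$, so $F$ is transverse to every intersection of the $N_i$. Since $T$ preserves orientation, $F$ does not have codimension one.

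For subsets of $\{1,\dots,f\}$, write
$$F_L=F\cap\bigcap_{i\in L}N_i,\qquad F^I=F\cap\bigcup_{i\in I}N_i .$$
Applying (T1) to each component of $F_L$ gives, for $i\notin L$,
$$H^q(F_L,F_{L\cup\{i\}})=0\qquad\text{for }q\le d-2|L|-k-1. \tag{5.1}$$
If the cohomology of an invariant pair vanishes up to some degree, the Serre spectral sequence shows that its torus-equivariant cohomology does too. We use this without further comment.

The following argument is due to Atiyah and Bott [AB].

**Lemma 5.1.** *Let $I,J$ be disjoint, and let $G\subset T/H$ be a subtorus containing the image of $S_j$ for each $j\in J$. Then*
$$H_G^*(F,F^I)\to H^*_G(F\setminus F^J,\,F^I\setminus F^J)$$
*is surjective.*

*Proof.* Remove the $N_j$ one at a time. Let $(X,Y)$ be the current pair and let $Z=X\cap N_j$. A thin tubular neighbourhood of $N_j$ meets $F$ and each other $N_i$ in a union of fibres. So there is a Thom–Gysin sequence
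$$\cdots\to H_G^{q-2}(Z,Z\cap Y)\to H^q_G(X,Y)\to H^q_G(X\setminus Z,Y\setminus Z)\to\cdots.$$
The first map, followed by restriction to $Z$, is multiplication by the equivariant Euler class. We have
$$H_G^*(Z,Z\cap Y)=H^*_{G/S_j}(Z,Z\cap Y)[u],$$
and the Euler class is monic of degree one in $u$. So the first map is injective in every degree, and the second is surjective. ∎

The next lemma is modelled on a consequence of Radon's theorem: a $c$-dimensional polytope that is more than $\lfloor c/2\rfloor$-neighbourly is a simplex.

**Lemma 5.2.** *Suppose $T/H$ has rank $r$ and acts freely on $F\setminus\bigcup N_i$. Then its action on $F$ is locally standard. Put $Q=F/T$ and $Q_L=F_L/T$, and suppose*
$$2\lceil (d-k)/2\rceil>d-r. \tag{5.2}$$
*Then $H^*(Q,Q_L;\mathbb F_2)=0$ for every $L\subsetneq\{1,\dots,f\}$. In particular $F_L\neq\emptyset$. If $F=M$, the vanishing holds over every field.*

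*Proof.* Let $x\in F$ lie on exactly those $N_i$ with $i\in L$. Its isotropy group in $T/H$ maps onto $(S^1)^L$ through its action on the normal planes. The kernel fixes points of $F\setminus\bigcup N_i$, so it is trivial. Hence the isotropy group is $\prod_{i\in L}S_i$, and the action is locally standard.

For disjoint $L,I$ with $I\ne\emptyset$, set $\mathcal H^q(L,I)=H^q(F_L,F_L\cap F^I)$. For $i\notin L\cup I$, the sequence of a triple and excision give a long exact sequence
$$\cdots\to \mathcal H^{q-1}(L\cup\{i\},I)\to \mathcal H^q(L,I\cup\{i\})\to \mathcal H^q(L,I)\to\cdots. \tag{5.3}$$
Induction on $|I|$, starting from (5.1), shows that $\mathcal H^q(L,I)=0$ whenever $2q<d-2|L|-k$. In particular,
$$H^q(F,F^I)=0\quad\text{for }q<s:=\lceil(d-k)/2\rceil .$$

Now partition $\{1,\dots,f\}$ into nonempty sets $I$ and $J$, and put $Q^I=F^I/T$. The action is free off $F^I\cup F^J$. Together with collars, this gives
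$$H^*_{T/H}(F\setminus F^J,F^I\setminus F^J)\cong H^*(Q\setminus Q^J,Q^I\setminus Q^J)\cong H^*(Q,Q^I).$$
By Lemma 5.1, $H^q(Q,Q^I)=0$ for $q<s$. The same holds with $J$ in place of $I$.

Since $\partial Q=Q^I\cup Q^J$, Lefschetz duality gives
$$H^q(Q,Q^I)\cong H_{d-r-q}(Q,Q^J).$$
This holds over $\mathbb F_2$, and over every field when $F=M$, because $Q$ is then orientable. By (5.2), every $q$ satisfies $q<s$ or $d-r-q<s$. Hence $H^*(Q,Q^I)=0$ for every nonempty proper $I$.

Finally, apply the analogue of (5.3) to $Q$ and induct on $|L|$. This gives $H^*(Q_L,Q_L\cap Q^I)=0$ whenever $I\neq\emptyset$ and $L\cup I$ is proper. Taking $|I|=1$ and adding indices one at a time proves the lemma. ∎

**Corollary 5.3.** *Suppose the action on $M$ is locally standard and (5.2) holds for $F=M$. Suppose $Q=M/T$ has dimension $c\ge2$ and has a vertex. Then $Q_L$ is a single acyclic face for every proper $L$, including $L=\emptyset$. Moreover, one of the following holds:*

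* *$f=c+1$, and $Q$ has the face poset of a simplex;*
* *$f=c$, and $Q$ has exactly two vertices.*

*Proof.* The vertex gives $f\ge c$. Any $f-1$ facets meet, so $f\le c+1$.

If $f=c+1$ and $|L|=c$, then $Q_L$ is connected and zero-dimensional, hence a point. If $f=c$ and $|L|=c-1$, then $Q_L$ is a connected compact $1$-manifold with nonempty boundary $Q_{\{1,\dots,c\}}$, hence an interval.

In both cases Lemma 5.2 shows that $Q$, and then every $Q_L$ with $L$ proper, is acyclic over every field. ∎

**Proposition 5.4.** *Suppose $n=2m$, $T=T^m$ has a fixed point, and $k$ is odd with $3\le k\le m-1$. Then the action is locally standard.*

*Proof.* The representation at a fixed point is the standard one. So we may number the $N_i$ so that $N_1,\dots,N_m$ pass through a fixed point and $T=S_1\times\dots\times S_m$. Fix a prime $p$. For $0\le i\le m$, put
$$G_i=S_1\times\dots\times S_i,\qquad U_i=M\setminus(N_1\cup\dots\cup N_i),\qquad R_i=H^*_{G_i}(U_i;\mathbb F_p).$$
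Say that a graded ring $R$ has property $(*)$ if $R^{k+1}=e\cdot R^{k-1}$ for some $e\in R^2$.

*Step 1: $R_0$ has $(*)$.* This is Wilking's periodicity argument [Wil]. Multiplication by the dual of $N_1$ is the composite
$$H^{k-1}(M)\to H^{k-1}(N_1)\cong H_{n-k-1}(N_1)\to H_{n-k-1}(M)\cong H^{k+1}(M).$$
Both arrows are surjective by (T1).

*Step 2: $(*)$ passes from $R_{i-1}$ to $R_i$.* Write $X=U_{i-1}$, $Z=X\cap N_i$, $G=G_{i-1}$ and $S=S_i$. We have $n-k-1\ge k+1$. So (5.1) and Lemma 5.1 give
$$H^q_G(X,Z)=H^q_{G\times S}(X,Z)=0\qquad(q\le k+1).$$

Denote Borel constructions by subscripts. Form $W$ from $X_{G\times S}$ by collapsing $Z_{G\times S}=Z_G\times BS$ onto $Z_G$. The natural map $X_G\to W$ is the identity on $Z_G$. Both $(X_G,Z_G)$ and $(W,Z_G)$ have no cohomology in degrees at most $k+1$. Hence $H^q(W)\to R_{i-1}^q$ is bijective for $q\le k$ and injective for $q=k+1$. It follows that $H^*(W)$ has $(*)$.

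The space $W$ is the homotopy pushout of
$$(X\setminus Z)_{G\times S}\longleftarrow \Sigma_{G\times S}\longrightarrow Z_G,$$
where $\Sigma\to Z$ is the unit normal bundle. This is a principal $S$-bundle, so the right arrow is a homotopy equivalence. Thus $H^*(W)\cong R_i$.

*Step 3: every isotropy group in $U_m$ is finite cyclic or a circle.* Otherwise some point of $U_m$ is fixed by a subgroup $\mathbb Z_p^2$, for some prime $p$. Restrict $R_m$ to $H^*(B\mathbb Z_p^2;\mathbb F_p)$ modulo nilpotents, which is a polynomial ring in two variables.

The image of $H^2(BT)$ contains two coprime elements $u_1,u_2$: the two variables, or their squares if $p=2$. By $(*)$, the image of $e$ divides both $u_1^{(k+1)/2}$ and $u_2^{(k+1)/2}$. This is impossible, since $e$ has positive degree.

*Step 4: $T$ acts freely off $N_1\cup\dots\cup N_f$.* Otherwise choose a point there whose isotropy group $H\neq1$ is maximal among such points. Let $F$ be its component of $M^H$. Then $T/H$ acts freely on $F\setminus\bigcup N_i$.

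By Step 3, $T/H$ has rank $r\ge m-1\ge k$. Also $H$ is topologically generated by one orientation-preserving isometry, so $d=\dim F$ is even. Thus
$$2\lceil(d-k)/2\rceil=d-k+1>d-r .$$
By Lemma 5.2, $F$ meets $N_1\cap\dots\cap N_{m-1}$. Transversality forces $d=2m-2$, and the intersection is then a finite set of $T$-fixed points. At such a point, $TF$ is a coordinate hyperplane of the standard representation. So $F$ is one of the $N_i$, a contradiction.

Local standardness now follows from the first assertion of Lemma 5.2. ∎

*Proof of Theorem B.* Under the first hypothesis, increase $k$ to $2\lfloor m/2\rfloor-1$. Proposition 5.4 then shows that the action is locally standard.

Under either hypothesis we may now take $k=2\lceil m/2\rceil-1\le m$. Then (5.2) reads $2m-k+1>m$, which holds. Corollary 5.3 and (T2) give $H^{\rm odd}(M;\mathbb Z)=0$. By (T1), each $N_i$ is simply connected.

If $f=m$, then $\chi(M)=2$, so $M$ is a homotopy sphere. By Smith theory $M^{S_1}=N_1$, and (T3) gives $M\cong S^{2m}$.

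Suppose $f=m+1$. Put $N=N_1$ and $S=S_1$, and let $o$ be the fixed point $N_2\cap\dots\cap N_{m+1}$. Any $m$ of the circles $S_i$ form a direct product, so $S$ acts freely off $N\cup\{o\}$. In particular, it acts on $T_oM$ by the Hopf action.

Let $E$ be the complement of small invariant open tubular neighbourhoods of $o$ and $N$. We claim that $E/S$ is an h-cobordism from $\mathbb{CP}^{m-1}$ to $N$.

By (T2), $H^*(M;\mathbb Z)\to H^*(N;\mathbb Z)$ is a surjection of free groups of ranks $m+1$ and $m$. Its kernel is therefore $H^{2m}(M;\mathbb Z)$. By duality $M\setminus N$ is acyclic, so $H_*(E,S^{2m-1};\mathbb Z)=0$. The Gysin sequence gives $H_*(E/S,\mathbb{CP}^{m-1};\mathbb Z)=0$.

The simply connected space $M/S$ is obtained from $E/S$ by attaching a collar of $N$ and a cone on $\mathbb{CP}^{m-1}$. So $E/S$ is simply connected, as are both of its ends. This proves the claim.

Since $\dim E/S\ge7$, the h-cobordism theorem gives an $S$-equivariant diffeomorphism $E\cong S^{2m-1}\times[0,1]$. Hence
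$$M\cong D^{2m}\cup(S^{2m-1}\times_SD^2)=\mathbb{CP}^m. \qquad ∎$$

## 6. Proof of Theorem A(1)

For $n=3$ the action has cohomogeneity one, and the assertion is classical. Assume $n\ge5$. We show that the faces of $Q=M/T$ are smooth discs, and deduce a double disc bundle decomposition as in [GS]. The reduction to the smooth topology of the faces follows the strategy of Wiemeler [Wie] and Davis [Da].

### Step 1: the action is locally standard, and $Q$ has a vertex

For even $n$, this follows from the main theorem of [KM] and (T2).

Let $n=2m-1$, so that $M$ is a sphere by [Mo]. There are no fixed points, for dimension reasons. The isotropy group of a circle orbit is an abelian subgroup of $O(2m-2)$ of dimension $m-1$, hence a maximal torus. So the action is locally standard near each circle orbit, and such orbits are vertices of $Q$.

Let $H$ be any isotropy group. Let $H'$ be its identity component, or its subgroup of elements of order dividing a prime $p$. By Smith theory, $M^{H'}$ is a rational homology sphere. It is $T$-invariant and has no $T$-fixed point, so it is connected and contains a circle orbit [KM, Lemma 2.4].

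The standard model near that orbit shows that $M^{H'}$ is fixed by a torus $T'\supset H'$ with $\operatorname{codim}M^{H'}=2\dim T'$. Necessarily $T'\subset H$. Letting $p$ vary shows that $H$ is connected. Taking $H'=H$ then gives $\operatorname{codim}M^H=2\dim H$, so the faithful slice representation is standard.

In both parities (5.2) holds with $k=2$. So Corollary 5.3 applies.

### Step 2: every face is diffeomorphic to a disc after rounding corners

Faces of dimension at most two are discs because they are acyclic. Let $\Gamma$ be a face of dimension at least three. Its preimage in $M$ is simply connected, by repeated use of (T1). Hence $\Gamma$ is simply connected. By O'Neill's formula, it has $\mathrm{Ric}_2\ge c_0$ for some $c_0>0$.

Let $\rho$ be the distance to $\partial\Gamma$, or to one facet of $\Gamma$. Let $\gamma$ realize this distance at an interior point. Since facets are totally geodesic, second variation along parallel normal fields gives an upper support function for $\rho$ with Hessian $-B$. Here
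$$B=\int_\gamma R(\,\cdot\,,\gamma')\gamma',$$
computed using parallel transport. We have $B\gamma'=0$ and $|B|\le C_0\rho$ for a constant $C_0$. The trace of $B$ on each $2$-plane in $\gamma'^\perp$ is at least $c_0\rho$.

Suppose a smooth function $\eta$ satisfies
$$\eta'<0,\qquad \eta''\ge(C_0+c_0)\rho\,|\eta'| . \tag{6.1}$$
Then $\eta(\rho)$ has a lower support function with Hessian $\eta''d\rho^2+|\eta'|B$. Any two eigenvalues of this form sum to at least $c_0\rho|\eta'|$.

We use this twice. First take $\rho=\operatorname{dist}(\cdot,\partial\Gamma)$ and $\eta=e^{-\lambda\rho}$ with $\lambda$ large. By (T4), the interior of $\Gamma$ carries a smooth, positive, strictly $2$-convex function $\phi$.

Next let $\rho_i$ be the distances to the facets of $\Gamma$. Take $\eta(\rho)=e^{-1/(\epsilon-\rho)}$ for $\rho<\epsilon$, and $\eta=0$ otherwise. For small $\epsilon$, (6.1) holds on $[0,\epsilon)$. So $\Phi=\sum_i\eta(\rho_i)$ is smooth, and strictly $2$-convex at interior points where it is positive. For $0<\delta<\eta(0)$, the domain $\Gamma'=\{\Phi\le\delta\}$ is $\Gamma$ with its corners rounded.

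For large $\Lambda$, take a regularized maximum of $\phi$ and $\Lambda\Phi$ on $\Gamma'$. It equals $\phi$ near $\{\Phi=0\}$, and equals $\Lambda\Phi$ near $\partial\Gamma'$. It is strictly $2$-convex, since its Hessian dominates a convex combination of the two Hessians.

A small perturbation is a Morse function, constant and maximal on $\partial\Gamma'$, whose critical points have index at most one. Thus $\Gamma'$ is built from $0$-handles and $1$-handles. Being connected and simply connected, it is a disc.

### Step 3: a double disc bundle decomposition

Put $N=N_1$ and $S=S_1$. By Corollary 5.3, $Q_{\{2,\dots,f\}}$ is either a vertex outside $N/T$ or an edge with both ends on $N/T$. Let $O$ be the orbit over this vertex, or over an interior point of this edge. Every face not contained in $N/T$ contains the point $O/T$.

Remove thin invariant open tubular neighbourhoods of $O$ and $N$ from $M$, obtaining $E$. Let $P=E/T$, and let $P_0,P_1$ be the images of the boundary components at $O$ and $N$ respectively. Call a face of $P$ *lateral* if it is not contained in $P_0\cup P_1$.

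Each lateral face $\Gamma$ meets both $P_0$ and $P_1$, and is a disc by Step 2. By the slice theorem, $\Gamma_0=\Gamma\cap P_0$ is a spherical simplex or the suspension of one, so it is also a disc.

Choose an invariant smooth function $\tau:E\to[0,1]$ whose levels $0$ and $1$ are the two boundary components, with no critical points near them. View it as a function on $P$. We remove its critical points on lateral faces by induction on their dimension. This is immediate for intervals.

Let $\Gamma$ be a lateral face of dimension $j\ge2$, and assume that there are no critical points on lower-dimensional lateral faces. Near $\partial\Gamma$, choose a vector field $v$ tangent to the lateral faces with $v\tau=1$. Its flow gives a product structure near $\Gamma_0$ and near the lateral boundary. Round the lateral corners compatibly with this flow.

The bottom and side of $\Gamma$,
$$\Gamma_0\cup(\partial\Gamma_0\times[0,1]),$$
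now form an embedded $(j-1)$-disc in the boundary of $\Gamma\cong D^j$. They also form such a disc in the boundary of $\Gamma_0\times[0,1]\cong D^j$. By the disc theorem [Pa], any two embeddings $D^{j-1}\to\partial D^j$ differ by a diffeomorphism of $D^j$. By uniqueness of collars, the product structure therefore extends to a diffeomorphism $\Gamma\cong\Gamma_0\times[0,1]$ whose second coordinate equals $\tau$ near $\partial\Gamma$. No identification of the top face is prescribed, so no further obstruction arises.

Replace $\tau|_\Gamma$ by this coordinate. The change is compactly supported in the interior of $\Gamma$, so a cutoff extends it to $P$ without affecting other faces of dimension at most $j$. This completes the induction.

The resulting invariant function has no critical points on $E$. Its gradient flow shows that $E$ is equivariantly a product. Write $D(\nu O)$ and $D(\nu N)$ for the normal disc bundles. Since $D(\nu N)=\partial D(\nu N)\times_SD^2$, we obtain a $T$-equivariant diffeomorphism
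$$M\cong D(\nu O)\cup\big(\partial D(\nu O)\times_SD^2\big), \tag{6.2}$$
with the canonical gluing.

### Step 4: identification

By (6.2), $\pi_1(M)$ is the quotient of $\pi_1(O)$ by the image of $\pi_1(S)$. Since $O$ is a torus and $M$ is simply connected, either $O$ is a point, or $O$ is a circle on which $S$ acts simply transitively.

If $O$ is a point, then $S$ acts freely on the unit sphere of $T_OM$. It therefore defines a $T$-invariant complex structure on $T_OM$. Then (6.2) is $\mathbb P(T_OM\oplus\mathbb C)$ with its linear action.

If $O$ is a circle with isotropy group $H$ and slice representation $V$, then $T=S\times H$. Then (6.2) is
$$(S^1\times D(V))\cup(D^2\times\partial D(V)),$$
the unit sphere of the representation $\mathbb C\oplus V$. This proves Theorem A. ∎

## References

* [AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).
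* [BM] Ya. Bazaikin, I. Matvienko, *On four-dimensional $T^2$-manifolds of positive Ricci curvature*, Siberian Math. J. 48 (2007).
* [Be] R. Bettiol, *Positive biorthogonal curvature on $S^2\times S^2$*, Proc. Amer. Math. Soc. 142 (2014).
* [Da] M. Davis, *When are two Coxeter orbifolds diffeomorphic?*, arXiv:1306.6046.
* [DDGR] J. DeVito, M. Domínguez-Vázquez, D. González-Álvaro, A. Rodríguez-Vázquez, *Positive $\mathrm{Ric}_2$ curvature on products of spheres and their quotients via intermediate fatness*, arXiv:2410.18846.
* [DKK] J. D. Douthitt, L. Kennard, J. Komissar, *Weighted coloop splittings in rank six*, arXiv:2609.37778.
* [GG] F. Galaz-García, *A note on maximal symmetry rank, quasipositive curvature, and low dimensional manifolds*, Lecture Notes in Math. 2110 (2014).
* [GS] K. Grove, C. Searle, *Positively curved manifolds with maximal symmetry-rank*, J. Pure Appl. Algebra 91 (1994).
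* [KM] L. Kennard, L. Mouillé, *Positive intermediate Ricci curvature with maximal symmetry rank*, arXiv:2303.00776.
* [KMN] L. Kennard, L. Mouillé, J. Nienhaus, *On Hopf's conjecture and positive second intermediate Ricci curvature*, arXiv:2507.16936.
* [MP] M. Masuda, T. Panov, *On the cohomology of torus manifolds*, Osaka J. Math. 43 (2006).
* [MY] D. Montgomery, C. T. Yang, *Differentiable transformation groups on homotopy spheres*, Michigan Math. J. 14 (1967).
* [Mo] L. Mouillé, *Torus actions on manifolds with positive intermediate Ricci curvature*, J. London Math. Soc. 106 (2022).
* [OR] P. Orlik, F. Raymond, *Actions of the torus on 4-manifolds I*, Trans. Amer. Math. Soc. 152 (1970).
* [Pa] R. Palais, *Extending diffeomorphisms*, Proc. Amer. Math. Soc. 11 (1960).
* [To] B. Totaro, *Cheeger manifolds and the classification of biquotients*, J. Differential Geom. 61 (2002).
* [Wie] M. Wiemeler, *Torus manifolds and non-negative curvature*, arXiv:1401.0403.
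* [Wil] B. Wilking, *Torus actions on manifolds of positive sectional curvature*, Acta Math. 191 (2003).
* [Wu] H. Wu, *Manifolds of partially positive curvature*, Indiana Univ. Math. J. 36 (1987).
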